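\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\G{\Gamma}
\def\g{\gamma}
\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\cF{\mathcal F}
\def\cC{\mathcal C}
\def\bo{{\bf o}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bz{{\bf z}}

\begin{document}

\title[Volume entropy and critical exponent]{On the exact range of the volume entropy for nonuniform lattices in pinched negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The growth of a negatively curved manifold of finite volume can be measured by the volume of balls in its universal cover, or by the number of orbit points in these balls. The two growth rates agree for compact manifolds \cite{M}, but cusps can separate them \cite{DPPS1}. We determine all the values which they can take together.

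In what follows $X$ is a complete, simply connected Riemannian manifold of dimension $N\geq 2$ with $-b^2\leq K_X\leq -a^2<0$. The group $\G$ is a {\it nonuniform lattice} of $X$: a discrete, torsion free group of isometries such that $X/\G$ is noncompact and has finite volume. We put
$$A=(N-1)a,\qquad B=(N-1)b.$$
Let $v_X(\bo,R)$ be the volume of the ball $B_X(\bo,R)$. For a subgroup $G\subset\G$, let $v_G(\bo,R)$ be the number of $\g\in G$ with $d(\bo,\g\bo)\leq R$. The {\it lower} and {\it upper volume entropies} of $X$ are
$$\omega^-(X)=\liminf_{R\to\infty}\frac{\ln v_X(\bo,R)}{R},\qquad
\omega^+(X)=\limsup_{R\to\infty}\frac{\ln v_X(\bo,R)}{R},$$
and $\delta^\pm(G)$ are defined in the same way from $v_G$. By a theorem of Roblin \cite{R}, $\delta^-(\G)=\delta^+(\G)$. This common value $\delta(\G)$ is the {\it critical exponent} of $\G$; it is also the topological entropy of the geodesic flow \cite{OP}. One always has (see \cite[\S1 and Lemma 4.1]{DPPS1})
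$$A\leq\delta(\G)\leq\omega^-(X)\leq\omega^+(X)\leq B .$$

Dal'Bo, Peign\'e, Picaud and Sambusetti \cite{DPPS1} constructed a surface with $\omega^+(X)>\delta(\G)$. They also proved that $\omega^+(X)=\delta(\G)$ when $\delta^+(\cP)\leq2\delta^-(\cP)$ for every maximal parabolic subgroup $\cP$, and in particular when $b\leq 2a$. In general, their estimates (\cite[Corollaries 3.5 and 4.5]{DPPS1}, \cite[\S2]{DPPS2}) give
\begin{equation}\label{old}
\omega^+(X)\leq\max\Bigl\{\delta(\G),\ \max_{\cP}2\bigl(\delta^+(\cP)-\delta^-(\cP)\bigr)\Bigr\}\leq 2\delta(\G)-A .
\end{equation}
In \cite{DPPS2} they gave an example with $\omega^+(X)>\omega^-(X)>\delta(\G)$. An earlier manifold of finite volume whose volume entropy is not a limit is due to Navas \cite{N}.

Our first result is the optimal form of the inequality between $\omega^+(X)$ and $\delta(\G)$. For $\delta\in[A,B]$ set
$$\Phi(\delta)=\delta+\frac{(\delta-A)\,\max(B-2\delta,0)}{B+2\delta-2A}.$$

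\begin{theo}\label{sharp}
Every nonuniform lattice satisfies $\omega^+(X)\leq\Phi(\delta(\G))$. Consequently, if $b>2a$,
\begin{equation}\label{ratio}
\omega^+(X)\leq\frac{2b}{b+2\sqrt{a(b-a)}}\ \delta(\G).
\end{equation}
For all $N\geq2$ and $b>2a$, equality holds in \eqref{ratio} for some $X$ and $\G$.
\end{theo}

The constant in \eqref{ratio} increases from $1$ to $2$ as $b/a$ goes from $2$ to infinity, and $\Phi(\delta)<2\delta-A$ whenever $\delta>A$. The theorem also shows that $\omega^\pm(X)=\delta(\G)$ as soon as $\delta(\G)\geq B/2$, whatever the parabolic subgroups are. The optimal bound in terms of the exponents $\delta^\pm(\cP)$, which contains the criterion of \cite{DPPS1}, is Proposition \ref{parab} below.

Apart from one strict inequality, there is no other constraint.

\begin{theo}\label{range}
Fix $N\geq2$ and $0<a\leq b$. A triple $(\delta,\omega_1,\omega_2)$ equals $(\delta(\G),\omega^-(X),\omega^+(X))$ for some $X$ and some nonuniform lattice $\G$ if and only if one of the following holds:

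(i) $A\leq\delta=\omega_1=\omega_2\leq B$;

(ii) $A<\delta<B/2$, \ $\delta\leq\omega_1\leq\omega_2\leq\Phi(\delta)$ \ and \ $\omega_1<\Phi(\delta)$.
\end{theo}

In particular the volume entropy can be a true limit and still exceed $\delta(\G)$. This requires several cusps, which dominate the volume in turn, and we can say exactly how many are needed. Let
\begin{equation}\label{param}
A<\delta<B/2,\qquad \delta<\omega_1\leq\omega_2\leq\Phi(\delta).
\end{equation}
For $\delta<\omega<B/2$ and $0<\theta<\delta-A$ define
$$\tau(\omega)=\frac{B(\omega-\delta)}{B-2\omega},\qquad
\rho(\theta)=\max\Bigl\{\frac{B-\delta+\theta}{B-2\delta},\ \frac{\theta+\omega_2-\delta}{2(\omega_2-\delta)}\Bigr\},$$
$$\Lambda(\theta)=\frac{(2\delta-A)\,\rho(\theta)}{\delta-A-\theta}.$$
For an integer $l\geq1$, consider the following inequality in the unknown $\theta\in(0,\delta-A)$:
\begin{equation}\tag{$C_l$}
\bigl(\theta/\tau(\omega_1)\bigr)^l\geq\Lambda(\theta).
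\end{equation}
We call a metric {\it admissible} if it is smooth and complete, with finite volume and curvature in $[-b^2,-a^2]$. A {\it hyperbolic manifold} will mean a real hyperbolic $N$-manifold of finite volume.

\begin{theo}\label{cusps}
Assume \eqref{param}.

(i) If $X/\G$ has at most $l$ cusps, $\delta(\G)=\delta$ and $\omega_1\leq\omega^-(X)\leq\omega^+(X)\leq\omega_2$, then $(C_l)$ has a solution. If moreover $l=1$ and $\omega^+(X)=\omega_2$, it has a solution $\theta\geq\tau(\omega_2)$.

(ii) If $(C_l)$ has a solution, then every hyperbolic manifold with at least $l$ cusps carries an admissible metric with $\delta(\G)=\delta$, $\omega^-(X)=\omega_1$ and $\omega^+(X)\leq\omega_2$. If there is a solution $\theta\geq\tau(\omega_2)$, one can have $\omega^+(X)=\omega_2$.
\end{theo}

\begin{coro}\label{cor}
(i) If $X/\G$ has $l$ cusps, then
$$\omega^-(X)<\Bigl(1+\frac{l}{l+1}\,(2l+2)^{-1/l}\Bigr)\,\delta(\G).$$
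On any hyperbolic manifold with $l$ cusps, this is the best constant independent of $a$ and $b$. For one cusp it equals $9/8$.

(ii) If $X/\G$ has one cusp, then $\omega^-(X)=\omega^+(X)$ if and only if $\omega^+(X)=\delta(\G)$.

(iii) If $b>2a$, every hyperbolic manifold with at least two cusps carries an admissible metric with $\omega^-(X)=\omega^+(X)>\delta(\G)$.
\end{coro}

For one cusp, Theorem \ref{cusps} lists all the possible triples with $\omega^-(X)>\delta(\G)$. For a fixed $l\geq2$, it gives all the values of $\omega^-(X)$ and all the intervals which can contain both entropies. We do not determine the exact set of pairs $(\omega^-(X),\omega^+(X))$ for fixed $l\geq 2$.

Section 2 attaches to each cusp a Lipschitz function, its profile, and collects estimates on horoballs. Section 3 expresses $\ln v_X$ in terms of the profiles. The inequalities are proved in Section 4; the bound on $\omega^-(X)$ comes from a covering argument on the logarithmic scale. In Section 5 we realize arbitrary profiles with a prescribed critical exponent and build the examples. A smoothing lemma is left to the Appendix.

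\medskip
\noindent{\bf Notations.} We write $f\preceq g$ if $f(R)\leq Cg(R)$ for some constant $C$ and all large $R$, and $f\asymp g$ if $f\preceq g\preceq f$.

\section{Horoballs and profiles of cusps}

Since $K_X\leq -a^2$, for each $\alpha>0$ there is $c(\alpha)$ such that a geodesic triangle with angle at least $\alpha$ at $\by$ satisfies (see \cite[Lemma 2.1]{DPPS1})
\begin{equation}\label{triangle}
d(\bx,\bz)\geq d(\bx,\by)+d(\by,\bz)-c(\alpha).
\end{equation}
Horoballs are convex. Hence, if $\by$ lies outside a closed horoball $\cH$ and $\bz$ is its nearest point in $\cH$, then with $c_0=c(\pi/2)$,
\begin{equation}\label{proj}
d(\by,\bx)\geq d(\by,\cH)+d(\bz,\bx)-c_0\qquad\text{for all }\bx\in\cH .
\end{equation}

By \cite{Bow}, $X/\G$ has finitely many cusps, and we may choose closed horoballs $\cH_1,\dots,\cH_l$, one for each cusp, with the following properties. Their $\G$-translates are pairwise disjoint or equal, and $\G$ acts cocompactly on the complement of the interiors of these translates. The stabilizer $\cP_i$ of $\cH_i$ is a maximal parabolic subgroup, and it acts cocompactly on $\partial\cH_i$. We fix $\bx_i\in\partial\cH_i$ and an origin $\bo$ outside all the translates.

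Let $\mathcal A_i(t)$ be the volume of the quotient by $\cP_i$ of the horosphere at depth $t$ in $\cH_i$, and put $f_i(t)=\ln\bigl(\mathcal A_i(0)/\mathcal A_i(t)\bigr)$. By the estimates of \cite{HIH} on the radial flow, $f_i$ is a profile in the following sense.

\begin{defi}
{\rm A {\bf profile} is a function $f:[0,\infty)\to\R$ such that $f(0)=0$ and $A(s-t)\leq f(s)-f(t)\leq B(s-t)$ for all $0\leq t\leq s$.}
\end{defi}

Put $\cF_i(R)={\rm vol}\bigl(B_X(\bx_i,R)\cap\cH_i\bigr)$, with $\cF_i(R)=0$ for $R\leq0$. We use two estimates from \cite[Propositions 3.2 and 3.3]{DPPS1} (see also \cite[\S2]{DPPS2}):
\begin{equation}\label{known}
v_{\cP_i}(\bx_i,R)\asymp e^{f_i(R/2)},\qquad
\cF_i(R)\asymp\int_0^R e^{f_i(\frac{t+R}{2})-f_i(t)}\,dt .
\end{equation}
The first one gives
\begin{equation}\label{expo}
\liminf_{t\to\infty}\frac{f_i(t)}{t}=2\delta^-(\cP_i),\qquad
\limsup_{t\to\infty}\frac{f_i(t)}{t}=2\delta^+(\cP_i)\leq2\delta(\G).
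\end{equation}
To a profile $f_i$ we associate the function
$$G_i(r)=\max_{0\leq t\leq r}\Bigl(f_i\Bigl(\frac{t+r}{2}\Bigr)-f_i(t)\Bigr).$$
It is nondecreasing and $B/2$-Lipschitz, with $G_i(0)=0$. The exponent in the integral \eqref{known} is $B$-Lipschitz in $t$, so
\begin{equation}\label{FG}
e^{G_i(r)}\preceq\cF_i(r)\preceq r\,e^{G_i(r)} .
\end{equation}

For $\cH\in\G\cH_i$, let $\bz_\cH$ be the point of $\cH$ nearest to $\bo$, and $d_\cH=d(\bo,\cH)$. Let $n_i(r)$ be the number of $\cH\in\G\cH_i$ with $d_\cH\leq r$. Estimates of the following kind also appear in \cite[\S2]{DPPS2}.

\begin{lem}\label{horo}
(i) There is $c>0$ such that, for all $\cH\in\G\cH_i$ and $R>0$,
$$\cF_i(R-d_\cH-c)\leq{\rm vol}\bigl(B_X(\bo,R)\cap\cH\bigr)\leq\cF_i(R-d_\cH+c).$$
(ii) We have $\ln n_i(r)=\delta(\G)\,r+o(r)$.
\end{lem}

\noindent{\bf Proof.} Since $\cP_i$ is cocompact on $\partial\cH_i$, there is a constant $D$ and, for each $\cH\in\G\cH_i$, an element $\g_\cH$ with $\g_\cH\cH_i=\cH$ and $d(\g_\cH\bx_i,\bz_\cH)\leq D$. Part (i) follows from the triangle inequality and \eqref{proj}, with $c=c_0+D$. The map $\cH\mapsto\g_\cH$ is injective, so $n_i(r)\leq v_\G(\bo,r+D+d(\bo,\bx_i))$.

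For the lower bound, fix two distinct horoballs of $\G\cH_i$. The rays from $\bo$ to their centers make an angle $2\alpha>0$. Let $\g\neq1$ and $\by=\g^{-1}\bo$. One of the two rays makes an angle at least $\alpha$ with $[\bo,\by]$; call $\cH'$ the corresponding horoball. We apply \eqref{triangle} to $\by$, $\bo$ and a point going to infinity on this ray, and get
$$d(\by,\cH')-d(\bo,\cH')\geq d(\by,\bo)-c(\alpha).$$
Let $\bz$ be the point of $\cH'$ nearest to $\by$. By \eqref{proj},
$$d(\by,\cH')+d(\bz,\bz_{\cH'})-c_0\leq d(\by,\bz_{\cH'})\leq d(\by,\bo)+d(\bo,\cH').$$
Hence $d(\bz,\bo)\leq c'$ for a constant $c'$ independent of $\g$. The horoball $\cH=\g\cH'$ therefore satisfies $d(\bz_\cH,\g\bo)\leq c'$. A given $\cH$ arises in this way from at most $v_\G(\bo,2c')$ elements $\g$, so
$$n_i(r+c')\geq\frac{v_\G(\bo,r)-1}{v_\G(\bo,2c')}.$$
Part (ii) follows because $\delta(\G)$ is a limit. \hfill$\Box$

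\section{Growth of balls}

Given $\delta>0$ and profiles $f_1,\dots,f_l$, we define the {\it gain} of a pair $0\leq t\leq s$ in the $i$-th profile by
$$e_i(t,s)=f_i(s)-f_i(t)-\delta(2s-t).$$
Geometrically, $2s-t$ is roughly the length of a geodesic which enters a horoball, reaches depth $s$ and comes back to depth $t$. We set
\begin{align*}
E(R)&=\max\{e_i(t,s)\ :\ 1\leq i\leq l,\ 0\leq t\leq s,\ 2s-t\leq R\}\\
&=\max_i\max_{0\leq r\leq R}\bigl(G_i(r)-\delta r\bigr).
\end{align*}
The function $E$ is nonnegative, nondecreasing and $B/2$-Lipschitz. Changing the profiles by $o(t)$ changes $E(R)$ by $o(R)$. The second expression shows that
\begin{equation}\label{EG}
\delta+\limsup_{R\to\infty}\frac{E(R)}{R}=\max\Bigl\{\delta,\ \max_i\limsup_{r\to\infty}\frac{G_i(r)}{r}\Bigr\}.
\end{equation}

The next proposition is a logarithmic form of the counting formula of \cite[\S3]{DPPS2}, and its upper half goes back to \cite[Proposition 4.4]{DPPS1}. We include the short proof.

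\begin{prop}\label{formula}
Let $E$ be defined from $\delta=\delta(\G)$ and the profiles of the cusps of $X/\G$. Then $\ln v_X(\bo,R)=\delta R+E(R)+o(R)$. In particular
$$\omega^-(X)=\delta+\liminf_{R\to\infty}\frac{E(R)}{R},\qquad
\omega^+(X)=\delta+\limsup_{R\to\infty}\frac{E(R)}{R}.$$
\end{prop}

\noindent{\bf Proof.} Fix $\epsilon>0$. By \eqref{FG} and Lemma \ref{horo}(ii), there are constants $c_1$ and $C$ such that, for all $r\geq0$,
$$n_i(r+c_1)\geq C^{-1}e^{(\delta-\epsilon)r},\qquad n_i(r)\leq Ce^{(\delta+\epsilon)r},$$
$$\cF_i(r+c_1)\geq C^{-1}e^{G_i(r)},\qquad \cF_i(r)\leq C(1+r)e^{G_i(r)}.$$
Let $0\leq r\leq R$. The horoballs of $\G\cH_i$ with $d_\cH\leq R-r+c_1$ are disjoint. By Lemma \ref{horo}(i), each of them meets $B_X(\bo,R+2c_1+c)$ in a volume at least $\cF_i(r+c_1)$. Maximizing over $i$ and $r$ gives
$$v_X(\bo,R+2c_1+c)\geq C^{-2}e^{\delta R+E(R)-\epsilon R}.$$

Conversely, by cocompactness the part of $B_X(\bo,R)$ outside the horoballs has volume $\preceq e^{(\delta+\epsilon)R}$. For an integer $0\leq k\leq R$, the horoballs of $\G\cH_i$ with $k\leq d_\cH<k+1$ contribute at most
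$$n_i(k+1)\,\cF_i(R-k+c)\leq C'(1+R)\,e^{\delta k+G_i(R-k)+\epsilon R}\leq C'(1+R)\,e^{\delta R+E(R)+\epsilon R},$$
with $C'$ independent of $k$ and $R$. We sum over $i$ and $k$. Since $E$ is Lipschitz and $\epsilon$ is arbitrary, the result follows. \hfill$\Box$

\section{Bounds on the volume entropy}

\subsection{The upper entropy}

For $0<\alpha\leq\lambda$ and $\beta>0$ we put
\begin{equation}\label{Theta}
\Theta(\alpha,\lambda,\beta)=\frac{\beta(2\lambda-\alpha)}{\beta+2\lambda-2\alpha}
=\lambda+\frac{(\lambda-\alpha)(\beta-2\lambda)}{\beta+2\lambda-2\alpha}.
\end{equation}
Thus $\Phi(\delta)=\max\{\delta,\Theta(A,\delta,B)\}$.

\begin{lem}\label{upper}
Let $f$ be a $\beta$-Lipschitz profile with $\alpha t-o(t)\leq f(t)\leq2\lambda t+o(t)$, where $0<\alpha\leq\lambda$. Its function $G$ satisfies $\limsup G(r)/r\leq\Theta(\alpha,\lambda,\beta)$.
\end{lem}

\noindent{\bf Proof.} Let $0\leq t\leq r$ and $s=(t+r)/2$. Uniformly in $t$,
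$$f(s)-f(t)\leq\frac\beta2(r-t)\qquad\text{and}\qquad f(s)-f(t)\leq\lambda r+(\lambda-\alpha)t+o(r).$$
Multiply the first inequality by $2(\lambda-\alpha)$ and the second by $\beta$, and add. The terms in $t$ cancel, and we get $(\beta+2\lambda-2\alpha)(f(s)-f(t))\leq\beta(2\lambda-\alpha)r+o(r)$. \hfill$\Box$

\medskip
\noindent{\bf Proof of the inequalities of Theorem \ref{sharp}.} Let $\delta=\delta(\G)$. By \eqref{expo}, the lemma applies to each $f_i$ with $(\alpha,\lambda,\beta)=(A,\delta,B)$. Proposition \ref{formula} and \eqref{EG} then give $\omega^+(X)\leq\Phi(\delta)$. With $y=2\delta-A>0$ we have
\begin{equation}\label{amgm}
\frac{\Theta(A,\delta,B)}{\delta}=\frac{2B}{B+y+A(B-A)/y}\leq\frac{2B}{B+2\sqrt{A(B-A)}}.
\end{equation}
The last constant is at least $1$, so \eqref{ratio} follows. \hfill$\Box$

\medskip
Applying the lemma with $\alpha=\min\{2\delta^-(\cP_i),\delta^+(\cP_i)\}$, $\lambda=\delta^+(\cP_i)$ and $\beta=B$, we obtain the following improvement of \eqref{old}. We check in Section 5 that it is optimal.

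\begin{prop}\label{parab}
We have
$$\omega^+(X)\leq\max\Bigl\{\delta(\G),\ \max_{\cP}\frac{2B\,(\delta^+(\cP)-\delta^-(\cP))}{B+2\delta^+(\cP)-4\delta^-(\cP)}\Bigr\},$$
where $\cP$ runs over the maximal parabolic subgroups with $\delta^+(\cP)>2\delta^-(\cP)$.
\end{prop}

\noindent{\bf Remark.} We always have $\liminf G_i(r)/r\leq\delta(\G)$. If $2\delta^-(\cP_i)\leq\delta^+(\cP_i)$, this follows from $G_i\leq f_i$; otherwise it follows from Lemma \ref{upper}. Hence $\omega^-(X)$ is not in general the maximum of $\delta(\G)$ and of the lower growth rates of the $\cF_i$, contrary to the lower half of Corollary 4.5 in the arXiv version of \cite{DPPS1}.

\subsection{The lower entropy}

From now on $A<\delta<B/2$. Direct computation shows that $\Phi(\delta)<B/2$, that $\tau$ is increasing, and that
\begin{equation}\label{tauphi}
\tau(\Phi(\delta))=\delta-A .
\end{equation}
We also have $\rho(\theta)>1$ and $\Lambda(\theta)>2\rho(\theta)$. The second term in the definition of $\rho(\theta)$ realizes the maximum exactly when $\theta\geq\tau(\omega_2)$.

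For any profile, $e_i(t,s)\leq B(s-t)-\delta(2s-t)=(\frac B2-\delta)(2s-t)-\frac B2t$. Therefore, for $\delta<\omega<B/2$,
\begin{equation}\label{start}
2s-t\leq R\ \text{ and }\ e_i(t,s)\geq(\omega-\delta)R\quad\Longrightarrow\quad t\leq\Bigl(1-\frac{2\omega}{B}\Bigr)R .
\end{equation}
The conclusion is strict if $e_i(t,s)>(\omega-\delta)R$.

\medskip
\noindent{\bf Proof of Theorem \ref{cusps}(i).}

{\it Step 1: removing the error terms.} For $\lambda>0$ the functions $f_i(\lambda t)/\lambda$ are profiles, and the associated function is $E(\lambda R)/\lambda$. Let $\lambda_n\to\infty$. By Ascoli's theorem, along a subsequence the rescaled profiles converge locally uniformly to profiles, and the functions $E$ converge as well. We replace the $f_i$ by these limits. By \eqref{expo} and Proposition \ref{formula}, we now have
\begin{equation}\label{exact}
f_i(t)\leq2\delta t,\qquad(\omega_1-\delta)R\leq E(R)\leq(\omega_2-\delta)R\qquad\text{for all }t,R\geq0 .
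\end{equation}
If $\omega^+(X)=\omega_2$, we choose $\lambda_n$ so that in addition $E(1)=\omega_2-\delta$.

{\it Step 2: the cost of an excursion.} Put
$$u_i(t)=\delta t-f_i(t),\qquad w_i(t)=2\delta t-f_i(t),\qquad z_i(t)=f_i(t)-At .$$
Then $e_i(t,s)=u_i(t)-w_i(s)$ and $w_i\geq0$, while $z_i$ is nonnegative and nondecreasing. Call $(i,t,s)$ an {\it excursion} if $t\leq s$, $e_i(t,s)>0$, and $u_i(t)$ is the maximum of $u_i$ on $[t,s]$. Since $e_i(t,s)\leq u_i(t)\leq(\delta-A)t$, we have $t>0$, and $\theta:=e_i(t,s)/t$ lies in $(0,\delta-A]$.

The Lipschitz bound gives $\theta t\leq B(s-t)-\delta(2s-t)$, and \eqref{exact} gives $\theta t\leq(\omega_2-\delta)(2s-t)$. Together these say that $s\geq\rho(\theta)t$. Moreover
\begin{equation}\label{z}
z_i(t)\leq(\delta-A-\theta)t,\qquad z_i(s)-z_i(t)=(2\delta-A)s-(\delta-A-\theta)t .
\end{equation}
In particular $z_i(s)\geq\delta s>0$. If $z_i(t)>0$, then $\theta<\delta-A$, and dividing the second relation by the first gives
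\begin{equation}\label{cost}
z_i(s)\geq\Lambda(\theta)\,z_i(t).
\end{equation}

{\it Step 3: a covering.} Let $\delta<\omega'<\omega_1$ and $\tau'=\tau(\omega')$. To an excursion we attach the open interval
$$J(i,t,s)=\bigl(t,\ e_i(t,s)/\tau'\bigr),$$
which may be empty. We claim that these intervals cover $(0,\infty)$. Write a given $x>0$ as $x=(1-2\omega'/B)R$, and let $(i,t,s)$ realize $E(R)$. Increasing $t$ within $[t,s]$ preserves the constraint $2s-t\leq R$, so this triple is an excursion. Its gain exceeds $(\omega'-\delta)R=\tau'x$, and $t<x$ by \eqref{start}. Hence $x\in J(i,t,s)$.

For $L>1$, choose a family of excursions of least cardinality whose intervals cover $[1,L]$. We claim that two members $(i,t,s)$ and $(i,t',s')$ with the same index have disjoint segments $[t,s]$ and $[t',s']$. Otherwise we may assume $t\leq t'\leq s$. Then $u_i\leq u_i(t)$ on $[t,s]\cup[t',s']$. Choose $s''\in\{s,s'\}$ with $w_i(s'')$ minimal. Then $(i,t,s'')$ is an excursion whose gain is at least both gains. Its interval contains both intervals, which contradicts minimality.

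{\it Step 4: counting.} Suppose that $(C_l)$ has no solution. For $\sigma>0$, the function $\theta\Lambda(\theta)^{-\sigma}$ extends by $0$ at $\theta=0$ and $\theta=\delta-A$, and the extension is continuous in $(\theta,\sigma)$. For $\sigma=1/l$ its maximum is smaller than $\tau(\omega_1)$. So we can fix $0<\sigma<1/l$ and $\omega'\in(\delta,\omega_1)$ such that
\begin{equation}\label{slack}
\theta/\tau'\leq\Lambda(\theta)^\sigma\qquad\text{for all }\theta\in(0,\delta-A).
\end{equation}
Take the family of Step 3. Order its members of index $i$ so that $t_1\leq s_1<t_2\leq\dots<t_m\leq s_m$, and let $\theta_1,\dots,\theta_m$ be the corresponding values of $\theta$. All the intervals meet $[1,L]$, so $t_m<L$ and $(\delta-A)t_1>\tau'$. Therefore
$$z_i(t_m)\leq(\delta-A)L,\qquad z_i(s_1)\geq\frac{\delta\tau'}{\delta-A}.$$
If $m\geq3$, then \eqref{cost} and the monotonicity of $z_i$ give
$$\prod_{1<k<m}\Lambda(\theta_k)\leq\frac{z_i(t_m)}{z_i(s_1)}\leq CL,$$
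with $C$ independent of $L$.

The $k$-th interval has logarithmic length $\ln(\theta_k/\tau')\leq\ln((\delta-A)/\tau')$. We use this bound for $k=1$ and $k=m$, and \eqref{slack} for the other $k$. The intervals of index $i$ thus have total logarithmic length at most $\sigma\ln L+O(1)$. Summing over $i$ gives $\ln L\leq l\sigma\ln L+O(1)$, which is false for large $L$. This proves the first assertion.

{\it Step 5: one cusp.} Assume $l=1$ and $E(1)=\omega_2-\delta$, and drop the index $i$. Let $\theta^*=\sup_{t>0}u(t)/t$. By \eqref{start}, a pair realizing $E(1)$ satisfies $e(t,s)\geq\tau(\omega_2)t$. Hence $\tau(\omega_2)\leq\theta^*\leq\delta-A$. We rescale by a sequence $\lambda_n$ with $u(\lambda_n)/\lambda_n\to\theta^*$ and pass to a limit once more. This preserves \eqref{exact}, and now $u(1)=\theta^*$ and $u(t)\leq\theta^*t$ for all $t$.

For any $\omega'\in(\delta,\omega_1)$, Step 3 gives an excursion $(t,s)$ with $t<1<\theta t/\tau'$. We have $\theta\leq\theta^*$. Also $s<1$, because $u(1)>u(t)$. Since $z(t)\geq(\delta-A-\theta^*)t$, the equality in \eqref{z} gives
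$$\delta-A-\theta^*=z(1)\geq z(s)\geq\bigl((2\delta-A)\rho(\theta)+\theta-\theta^*\bigr)t>\tau'\,\frac{(2\delta-A)\rho(\theta)+\theta-\theta^*}{\theta}.$$
The last quotient is the maximum of two functions of the form $c_1+c_2/\theta$, with $c_2\geq\frac12(2\delta-A)-\theta^*>0$. So it is positive and decreasing in $\theta$, and we may replace $\theta$ by $\theta^*$. This yields $\theta^*<\delta-A$ and $\theta^*/\tau'>\Lambda(\theta^*)$. Letting $\omega'\to\omega_1$, we see that $\theta^*$ solves $(C_1)$. \hfill$\Box$

\section{Ends which share the leading role}

\subsection{Prescribing the profiles}

As in \cite{DOP}, \cite[\S5]{DPPS1} and \cite{DPPS3}, we control the critical exponent by moving the perturbation of the metric far into the cusps. Here the profiles are arbitrary, and both $\delta(\G)$ and the curvature bounds are obtained exactly.

\begin{prop}\label{realize}
Let $A<\delta<B/2$ and let $M$ be a hyperbolic manifold with $l$ cusps. Let $f_1,\dots,f_l$ be profiles such that $f_i(t)\leq2\delta t$ for all $i$ and $t$, and $\max_i\limsup f_i(t)/t=2\delta$. Then $M$ carries an admissible metric with $\delta(\G)=\delta$ whose cusps have profiles $f_i(t)+o(t)$.
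\end{prop}

\noindent{\bf Proof.} Put $n=N-1$ and fix $\delta_0\in(A,\delta)$. Let $g_0$ be the multiple of the hyperbolic metric with curvature $-(\delta_0/n)^2$, and let $d_0$ be its distance on the universal cover. Its critical exponent is $\delta_0$, so
$$Q=\sum_{\g\in\G}e^{-\delta d_0(\bo,\g\bo)}<\infty .$$
On $\cH_i=[0,\infty)\times\R^n$ we have $g_0=dt^2+e^{-2\delta_0t/n}dx^2$, and $\cP_i$ acts on $\R^n$ as a discrete cocompact group of Euclidean isometries. Fix compact sets $\cC_i\subset\partial\cH_i$ with $\cP_i\cC_i=\partial\cH_i$, and a constant $D$ such that they all lie within $d_0$-distance $D$ of $\bo$.

For a large integer $T$, Lemma \ref{smooth} provides smooth profiles $h_i$ such that
\begin{enumerate}
\item[(a)] $h_i(t)=\delta_0t$ on $[0,T]$;
\item[(b)] $A^2\leq(h_i')^2-nh_i''\leq B^2$;
\item[(c)] $h_i(t)\leq2\delta t-\delta t^{3/4}$ for $t\geq T$;
\item[(d)] $h_i(t)=f_i(t)+o(t)$.
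\end{enumerate}
Let $g$ be equal to $dt^2+e^{-2h_i(t)/n}dx^2$ on the $i$-th cusp and to $g_0$ elsewhere. In the cusp, its sectional curvatures lie between $-(h_i')^2/n^2$ and $-((h_i')^2-nh_i'')/n^2$. Hence $g$ is admissible. The vertical lines are asymptotic geodesics, so $\cH_i$ is still a horoball, and its profile is $h_i$. By \eqref{expo} and (d), $\delta(\G)\geq\delta$. It remains to show that the Poincar\'e series of $g$ converges at $\delta$ when $T$ is large.

For an integer $m\geq 2T$, let $\cP_i(m)$ be the set of $p\in\cP_i$ such that $\cC_i$ and $p\,\cC_i$ are joined in $\cH_i$ by a path of $g$-length less than $m+1$. Such a path has depth at most $(m+1)/2$. Its projection to $\R^n$ therefore has Euclidean length at most $(m+1)e^{h_i((m+1)/2)/n}$. It follows that $\#\cP_i(m)\leq Cm^ne^{h_i(m/2)}$, with $C$ independent of $T$. By (c),
$$S_T:=\sum_{i=1}^l\sum_{m\geq2T}\#\cP_i(m)\,e^{-\delta m}\leq Cl\sum_{m\geq2T}m^ne^{-\delta(m/2)^{3/4}},$$
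which tends to $0$ as $T\to\infty$.

Let $\g\in\G$. The $g$-geodesic $[\bo,\g\bo]$ meets horoballs along segments. Let $[\by_j,\by_j']$, $1\leq j\leq k$, be those of length at least $2T$, in order, and let $m_j$ be the integer parts of their lengths. The other segments have depth less than $T$, so the rest of the geodesic lies in the region where $g=g_0$.

Choose $\kappa_j\in\G$, an index $i_j$ and $p_j\in\cP_{i_j}$ with $\by_j\in\kappa_j\cC_{i_j}$ and $\by_j'\in\kappa_jp_j\cC_{i_j}$. Then $p_j\in\cP_{i_j}(m_j)$. Put $\kappa_{k+1}=\g$, $\g_0=\kappa_1$ and $\g_j=(\kappa_jp_j)^{-1}\kappa_{j+1}$. We obtain
$$\g=\g_0p_1\g_1\cdots p_k\g_k,\qquad
d(\bo,\g\bo)\geq\sum_{j=0}^k\bigl(d_0(\bo,\g_j\bo)-2D\bigr)+\sum_{j=1}^km_j .$$
Consequently
$$\sum_{\g\in\G}e^{-\delta d(\bo,\g\bo)}\leq\sum_{k\geq0}\bigl(Qe^{2\delta D}\bigr)^{k+1}S_T^k,$$
and this is finite for large $T$. \hfill$\Box$

\medskip
By Proposition \ref{formula}, the entropies of this metric are computed by the function $E$ of the family $(f_i)$. The profile $t\mapsto At$ has no positive gain, so we can put it on any cusp which we do not need.

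\subsection{Isolated excursions}

\begin{lem}\label{isolated}
Let $A\leq\alpha<\lambda\leq\delta$ and $2\lambda<\beta\leq B$. There is a profile $f$ with $f(t)\leq2\lambda t$ such that
$$\liminf\frac{f(t)}{t}=\alpha,\qquad\limsup\frac{f(t)}{t}=2\lambda,$$
$$\limsup\frac{G(r)}{r}=\Theta(\alpha,\lambda,\beta),\qquad\liminf\frac{E(R)}{R}=0 .$$
\end{lem}

\noindent{\bf Proof.} Start from $s_0=0$ and set $t_k=k(1+s_{k-1})$. Give $f$ slope $\alpha$ on $[s_{k-1},t_k]$, and then slope $\beta$ up to the first $s_k>t_k$ with $f(s_k)=2\lambda s_k$. Then $f(t_k)/t_k\to\alpha$ and $s_k/t_k\to(\beta-\alpha)/(\beta-2\lambda)$. Hence
$$\frac{G(2s_k-t_k)}{2s_k-t_k}\geq\frac{\beta(s_k-t_k)}{2s_k-t_k}\longrightarrow\Theta(\alpha,\lambda,\beta),$$
and Lemma \ref{upper} gives the opposite bound. Finally, $e(t,s)\leq f(s)-f(t)-\delta(s-t)$ and $\alpha\leq\delta$, so $E(t_k)\leq\beta s_{k-1}=o(t_k)$. \hfill$\Box$

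\medskip
This shows that Proposition \ref{parab} is optimal. Let $A\leq2\delta^-<\delta^+\leq\delta<B/2$. Put on one cusp the profile with $(\alpha,\lambda,\beta)=(2\delta^-,\delta^+,B)$, and on another the profile $2\delta t$. Proposition \ref{realize} gives a lattice with $\delta(\G)=\delta$ and $\delta^\pm(\cP_1)=\delta^\pm$ for which Proposition \ref{parab} is an equality.

\subsection{Cusps in relay}

\begin{lem}\label{relay}
Assume \eqref{param}, and that $(C_l)$ has a solution. There are profiles $f_1,\dots,f_l$ satisfying the hypotheses of Proposition \ref{realize} such that
$$(\omega_1-\delta)R\leq E(R)\leq(\omega_2-\delta)R\qquad\text{for all }R\geq0 .$$
The first inequality is an equality for arbitrarily large $R$. So is the second, if $(C_l)$ has a solution $\theta\geq\tau(\omega_2)$.
\end{lem}

\noindent{\bf Proof.} Since $\Lambda(\theta)\to\infty$ as $\theta\to\delta-A$, there is a largest solution $\theta$, and it satisfies $(C_l)$ with equality. Write $\rho=\rho(\theta)$, $\Lambda=\Lambda(\theta)$ and $q=\Lambda^{1/l}=\theta/\tau(\omega_1)$. Define $f$ on $[1,\Lambda]$ by
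$$f(s)=\begin{cases}\delta-\theta+\min\{B(s-1),\ \omega_2(2s-1)\}&\text{if }1\leq s\leq\rho,\\
2\delta\rho+A(s-\rho)&\text{if }\rho\leq s\leq\Lambda .\end{cases}$$
By the definition of $\rho$, the first expression is at most $2\delta s$ on $[1,\rho]$, with equality at $\rho$. By the definition of $\Lambda$, we have $f(\Lambda)=\Lambda(\delta-\theta)=\Lambda f(1)$. The rule $f(\Lambda t)=\Lambda f(t)$ therefore extends $f$ to a profile, whose slopes are among $A$, $2\omega_2$ and $B$. It satisfies $f(t)\leq2\delta t$, with equality at the points $\rho\Lambda^j$. We set
$$f_i(t)=q^if(q^{-i}t),\qquad1\leq i\leq l .$$
Then $f_l=f$, and rescaling by $q$ permutes the $f_i$. Hence $E(qR)=qE(R)$.

{\it Upper bound.} Put $k(t)=f(t)-\omega_2t$. We must show that $f(s)-2\omega_2s\leq k(t)$ whenever $t\leq s$. By homogeneity we may assume $s\in[1,\Lambda]$. The function $k$ increases on $[1,\rho]$ and decreases on $[\rho,\Lambda]$, and $k(\Lambda^j)=\Lambda^jk(1)$ with $k(1)<0$. Its minimum on $[0,s]$ is thus $\min\{k(1),k(s)\}$. Clearly $f(s)-2\omega_2s\leq k(s)$. The inequality $f(s)-2\omega_2s\leq k(1)$ holds on $[1,\rho]$ by the definition of $f$, and it persists on $[\rho,\Lambda]$ because $A<2\omega_2$.

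Note that $e_l(1,\rho)=\theta$. If $\theta\geq\tau(\omega_2)$, then $\theta=(\omega_2-\delta)(2\rho-1)$, so the upper bound is attained at the points $q^j(2\rho-1)$.

{\it Lower bound.} Let $R_0=B/(B-2\omega_1)$, so that $(\omega_1-\delta)R_0=\tau(\omega_1)$ and $(\omega_1-\delta)qR_0=\theta$. It suffices to treat $R\in[R_0,qR_0]$. If $R\geq2\rho-1$, then $E(R)\geq e_l(1,\rho)=\theta\geq(\omega_1-\delta)R$. Otherwise
$$E(R)\geq e_l\Bigl(1,\frac{R+1}{2}\Bigr)=\min\Bigl\{\frac B2(R-1),\ \omega_2R\Bigr\}-\delta R\geq(\omega_1-\delta)R,$$
because $R\geq R_0$.

{\it Equality at $R_0$.} Suppose that $E(R_0)>\tau(\omega_1)$, and let $(i,t,s)$ realize $E(R_0)$. By \eqref{start}, $t<1$. As in Section 4, $0<t<s$ and $t$ maximizes $u_i(x)=\delta x-f_i(x)$ on $[t,s]$. Now $u_i$ decreases on the intervals $[q^j,\rho q^j]$ with $j\equiv i \pmod l$, and strictly increases between them. So $t$ lies in one of these intervals, and $j\leq-1$. Then
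$$e_i(t,s)\leq u_i(t)\leq u_i(q^j)=\theta q^j\leq\tau(\omega_1),$$
a contradiction. Hence the lower bound is attained at the points $q^jR_0$. \hfill$\Box$

\medskip
Theorem \ref{cusps}(ii) follows from this lemma and Propositions \ref{realize} and \ref{formula}.

\medskip
\noindent{\bf Proof of Theorem \ref{range}.} We first prove necessity. If $\delta=A$ or $\delta\geq B/2$, then $\Phi(\delta)=\delta$, and we are in case (i). Otherwise only the inequality $\omega_1<\Phi(\delta)$ remains to be shown, and we may assume $\omega_1>\delta$. By Theorem \ref{cusps}(i), $(C_l)$ has a solution $\theta$ for some $l$. Since $\Lambda(\theta)>1$, we get $\tau(\omega_1)<\theta<\delta-A$, and we conclude by \eqref{tauphi}.

For the converse, recall that in every dimension there are hyperbolic manifolds with arbitrarily many cusps; principal congruence subgroups of the integral Lorentz group provide them. Metrics of constant curvature $-(\delta/(N-1))^2$ give case (i). Consider case (ii), with $\omega_2>\delta$. By \eqref{Theta} and continuity, there is $\beta\in(2\delta,B]$ with $\Theta(A,\delta,\beta)=\omega_2$. Let $f_0$ be the profile of Lemma \ref{isolated} for $\alpha=A$, $\lambda=\delta$ and this $\beta$. By \eqref{EG}, its function $E_0$ satisfies
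$$\liminf E_0(R)/R=0,\qquad\limsup E_0(R)/R=\omega_2-\delta .$$
If $\omega_1=\delta$, we apply Proposition \ref{realize} with $f_0$ alone.

If $\omega_1>\delta$, then by \eqref{tauphi} we can pick $\theta\in(\tau(\omega_1),\delta-A)$. For $l$ large, it solves the inequality $(C_l)$ associated with the pair $(\omega_1,\omega_1)$. Lemma \ref{relay} gives profiles $f_1,\dots,f_l$ with $E(R)=(\omega_1-\delta)R$ for all $R$. For the family $f_0,\dots,f_l$ we then have $E(R)=\max\{E_0(R),(\omega_1-\delta)R\}$. Propositions \ref{realize} and \ref{formula} give $\omega^-(X)=\omega_1$ and $\omega^+(X)=\omega_2$. \hfill$\Box$

\medskip
\noindent{\bf End of the proof of Theorem \ref{sharp}.} Equality holds in \eqref{amgm} for $\delta=\frac12\bigl(A+\sqrt{A(B-A)}\bigr)$. This value lies in $(A,B/2)$ when $b>2a$, and the triple $(\delta,\delta,\Phi(\delta))$ occurs by Theorem \ref{range}. \hfill$\Box$

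\medskip
\noindent{\bf Proof of Corollary \ref{cor}.} (i) We may assume $\omega^-(X)>\delta=\delta(\G)$. By Theorem \ref{sharp}, \eqref{param} then holds with $\omega_1=\omega^-(X)$ and $\omega_2=\omega^+(X)$. Let $\theta$ solve $(C_l)$. Since $\Lambda(\theta)>2\delta/(\delta-\theta)$,
$$\omega_1-\delta<\tau(\omega_1)\leq\theta\Lambda(\theta)^{-1/l}<\theta\Bigl(\frac{\delta-\theta}{2\delta}\Bigr)^{1/l}\leq\frac{l}{l+1}(2l+2)^{-1/l}\,\delta .$$
For optimality, fix $\delta$ and $\theta=l\delta/(l+1)$, take $\omega_2=\Phi(\delta)$, and let $a\to0$ and $b\to\infty$. Then $\omega_2\to2\delta$, $\Lambda(\theta)\to2l+2$ and $\tau(\omega_1)\to\omega_1-\delta$. So any $\omega_1>\delta$ below the stated bound eventually satisfies $(C_l)$, and Theorem \ref{cusps}(ii) applies.

(ii) If $\omega^+(X)=\delta(\G)$, then $\omega^-(X)=\omega^+(X)$. Conversely, suppose that $\omega^-(X)=\omega^+(X)=\omega>\delta(\G)$, and take $\omega_1=\omega_2=\omega$. For every $\theta$ we have $\Lambda(\theta)>2\rho(\theta)>\theta/(\omega-\delta)>\theta/\tau(\omega)$. So $(C_1)$ has no solution, contrary to Theorem \ref{cusps}(i).

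(iii) Fix $\delta\in(A,B/2)$ and $\theta\in(0,\delta-A)$, and let $\omega_1=\omega_2=\delta+\eta$. As $\eta\to0$, the left side of $(C_2)$ has order $\eta^{-2}$ and the right side has order $\eta^{-1}$. So Theorem \ref{cusps}(ii) applies for small $\eta$. \hfill$\Box$

\section{Appendix}

\begin{lem}\label{smooth}
Let $A<\delta_0<\delta<B/2$, and let $f$ be a profile with $f(t)\leq2\delta t$. For every large enough $T$ there is a smooth profile $h$ such that $h(t)=\delta_0t$ on $[0,T]$, $h(t)\leq2\delta t-\delta t^{3/4}$ for $t\geq T$, $h(t)=f(t)+o(t)$, and
$$A^2\leq(h')^2-(N-1)h''\leq B^2 .$$
\end{lem}

\noindent{\bf Proof.} The constants in the $O(\cdot)$ below do not depend on $T$. Let $k\geq0$ be a smooth even function supported in $[-1,1]$, with integral $1$. For $t>1$ put
$$\psi(t)=\int f(t+x\sqrt t)\,k(x)\,dx .$$
This function is smooth, and $|\psi(t)-f(t)|\leq B\sqrt t$. Since $k$ is even, $At\leq\psi(t)\leq2\delta t$. Moreover
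$$\psi'(t)=\int f'(y)\,\frac1{\sqrt t}\Bigl(1+\frac{y-t}{2t}\Bigr)k\Bigl(\frac{y-t}{\sqrt t}\Bigr)dy .$$
The kernel is nonnegative with integral $1$, so $A\leq\psi'\leq B$. Its derivative in $t$ is $O(1/t)$ and is supported in $|y-t|\leq\sqrt t$, so $\psi''=O(t^{-1/2})$.

Fix a smooth function $m:[0,\infty)\to[0,\frac14]$, equal to $0$ on $[0,1]$ and to $\frac14$ on $[2,\infty)$. For $T\geq2$ set
$$\epsilon(t)=\exp\Bigl(-\int_0^t m(y/T)\,\frac{dy}{y}\Bigr),\qquad h(t)=(1-\epsilon(t))\,\psi(t)+\epsilon(t)\,\delta_0t,$$
where it is understood that $h(t)=\delta_0t$ on $[0,T]$. Then $h$ is smooth. Since $\epsilon(t)\to0$, we have $h(t)=f(t)+o(t)$.

For $t\geq T$ we have $\epsilon(t)\geq t^{-1/4}$, $\epsilon'=O(t^{-1})$ and $\epsilon''=O(t^{-2})$. Hence
$$h(t)\leq2\delta t-(2\delta-\delta_0)\epsilon(t)t\leq2\delta t-\delta t^{3/4}.$$
Writing $m$ for $m(t/T)$, we also have
$$h'=(1-\epsilon)\psi'+\epsilon\Bigl((1-m)\delta_0+m\frac{\psi}{t}\Bigr),$$
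$$h''=(1-\epsilon)\psi''+2\epsilon'(\delta_0-\psi')+\epsilon''(\delta_0t-\psi)=O(t^{-1/2}).$$
With $\mu=\frac34\min\{\delta_0-A,B-\delta_0\}$, the first formula gives
$$A+\mu t^{-1/4}\leq h'(t)\leq B-\mu t^{-1/4}.$$
So $h$ is a profile, and $(h')^2$ lies in $[A^2+A\mu t^{-1/4},\,B^2-B\mu t^{-1/4}]$. For $T$ large this margin exceeds $(N-1)|h''|$ on $[T,\infty)$. On $[0,T]$ we have $(h')^2-(N-1)h''=\delta_0^2$. \hfill$\Box$

\end{document}
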